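\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Pb}{\mathsf{P}}
\newcommand{\Er}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A criterion for the saddle point asymptotic]{Necessary and sufficient conditions for the saddle point asymptotic of densities of L\'evy functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knopova and Kulik gave sufficient conditions for the density of a L\'evy functional to be equivalent to its saddle point approximation. We find necessary and sufficient conditions for a pure jump L\'evy process with finite variance and some positive jumps to have, at all times, bounded densities with this property. Exponential moments of all orders are not required; we only need the saddle point to exist. Two types of processes occur, a Gaussian type and an inverse Gaussian type. We also obtain (a) upper and lower bounds for the relative error; (b) the optimal moment condition on the L\'evy measure; (c) a criterion for stochastic integrals with self-similar kernels, including the fractional L\'evy motion.
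\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine when the saddle point method gives the true asymptotic behaviour of the density of a L\'evy functional. We first recall the problem and then explain the idea of its solution.

Let $Z$ be a centred L\'evy process with finite variance, no Gaussian part, and L\'evy measure $\mu$. For a deterministic kernel with $f(t,\cdot)\in L^2(\R)$, the variable
\begin{equation}\label{Y}
Y_t=\int_\R f(t,s)\,dZ_s
\end{equation}
is infinitely divisible. Its L\'evy measure $\nu$ is the image of $\mu(du)\,ds$ under $(s,u)\mapsto f(t,s)u$. Put $\kappa(\xi)=\ln \E e^{\xi Y_t}$ and $M_k=\kappa^{(k)}$. The \emph{saddle point formula} for the density $p_t$ of $Y_t$ is the relation
\begin{equation}\label{SP}
p_t(x)\sim \hat p_t(x):=\frac{e^{\kappa(\xi)-\xi x}}{\sqrt{2\pi M_2(\xi)}},\qquad\text{where } M_1(\xi)=x .
\end{equation}

Knopova and Kulik \cite[Theorem 2.1]{KK11} proved \eqref{SP} for bounded kernels, assuming that
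\begin{equation}\label{exp}
\int_{|u|\ge1}e^{Cu}\mu(du)<\infty\quad\text{for all }C\in\R
\end{equation}
and that four further conditions hold. Write $\R^+=(0,\infty)$ and $\Theta(z,A)=\int_A(1-\cos zu)\,\nu(du)$, and let $a\ll b$ mean $a/b\to0$. For fixed $t$ and $x\to\infty$, these conditions are as follows.
\begin{itemize}
\item[($H_1$)] $M_4(\xi)\ll M_2^2(\xi)$ as $\xi\to\infty$.
\item[($H_2$)] $\ln\big((M_4(\xi)/M_2(\xi))\vee1\big)+\ln\ln M_2(\xi)\ll\xi$ as $\xi\to\infty$.
\item[($H_3$)] For some $\delta>0$, $\Theta(z,\R^+)\ge(1+\delta)\ln|z|$ when $|z|$ is large.
\item[($H_4$)] For some $r,\vartheta>0$, $\inf_{|z|>\eps}\Theta(z,[r,\infty))\ge\vartheta(\eps^2\wedge1)$ for all $\eps>0$.
\end{itemize}
We improve this theorem in three ways.

I. \emph{A criterion} (Theorems \ref{main} and \ref{self}). For L\'evy processes, and hence for integrals with self-similar kernels, we characterize in terms of the L\'evy measure when the densities are bounded and satisfy \eqref{SP} for all $t>0$. Instead of \eqref{exp} we assume only that the equation $M_1(\xi)=x$ can be solved for all $x\ge0$.

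II. \emph{The size of the error} (Theorem \ref{err}). For any kernel, the relative error in \eqref{SP} is bounded above by one explicit functional of $\nu$. Under \eqref{exp}, the error over the tail is bounded below by the same functional of $2\nu$.

III. \emph{The role of each hypothesis} (Section \ref{s3}). Assume \eqref{exp} and fix $t$. Then ($H_1$) is necessary for \eqref{SP}, but it is not sufficient, even together with ($H_3$) and ($H_4$). Condition ($H_4$) can be deleted from the theorem of \cite{KK11}. Conditions ($H_1$) and ($H_2$) can be replaced by $\int_{u>1}e^{bu\ln u}\nu(du)<\infty$ for some $b>0$, and here $u\ln u$ cannot be replaced by any function of smaller order.

The main difficulty is necessity. Formula \eqref{SP} describes each Esscher transform of the law only at its mean, and this does not force the transforms to be nearly normal. Indeed, for the inverse Gaussian law \eqref{SP} is an identity. Our argument follows the skewness $\gamma=M_3/M_2^{3/2}$ as $\xi$ grows. The first correction to \eqref{SP} is $M_4/(8M_2^2)-5\gamma^2/24$, and at a point where $\gamma'\le0$ it is at most $-\gamma^2/48$. So whenever $\gamma$ comes down through a small level $\eps$, an error of order $\eps^2$ appears. Under \eqref{exp} the skewness always has to come down again, and so \eqref{SP} forces it to tend to zero.

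The approximation $\hat p_t$ and its correction terms go back to Daniels \cite{Da54}. The laws for which it is exact up to normalization, at every sample size, were identified by Daniels \cite{Da80} and by Bl\ae sild and Jensen \cite{BJ85}. Sufficient conditions for its accuracy in the tail were given by Jensen \cite{Je88} and by Barndorff-Nielsen and Kl\"uppelberg \cite{BNK92}; see also Balkema, Kl\"uppelberg and Resnick \cite{BKR93}. For power series the corresponding theory is due to Hayman \cite{Ha56}. B\'aez-Duarte \cite{BD97} singled out $L^1$ convergence of the tilted characteristic functions as a sufficient condition, and our condition ($G$) below is of this kind. Maci\'a \cite{Ma25} proved asymptotic normality of the laws associated with $e^g$, for $g$ entire of finite order with non-negative coefficients. His growth assumption is the lattice analogue of our moment condition.

In the L\'evy setting, a variant of \cite[Theorem 2.1]{KK11} with hypotheses of the same type is given in \cite{KKb}. Albin and Sund\'en \cite{AS23} study tail probabilities of superexponential processes. Saddle point asymptotics in the lower tail of subordinators were obtained by Grzywny, Le\.zaj and Trojan \cite{GLT} and by Ascione, Savov and Toaldo \cite{AST}. We know of no earlier converse to the theorem of Knopova and Kulik.

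Section \ref{s2} contains the main results and their proofs. Section \ref{s3} gives explicit conditions for fixed time, together with examples. In Section \ref{s4} the time variable is allowed to vary.

\section{The main result}\label{s2}

\subsection{Preliminaries}
Let $\nu$ be a L\'evy measure with $\int u^2\nu(du)<\infty$ and $\nu(\R^+)>0$. Put
$$
\kappa(\xi)=\int(e^{\xi u}-1-\xi u)\,\nu(du),\qquad \xi^*=\sup\{\xi\ge0:\kappa(\xi)<\infty\},\qquad M_k=\kappa^{(k)}.
$$
Our standing assumption is
\begin{equation}\label{steep}
\xi^*>0\quad\text{and}\quad M_1(\xi)\to\infty\ \text{ as }\xi\uparrow\xi^*.
\end{equation}
It says that $M_1(\xi)=x$ has a solution $\xi(x)$ for every $x\ge0$. It holds automatically if $\xi^*=\infty$, which is the case in \cite{KK11}.

Let $X$ be the centred L\'evy process with L\'evy measure $\nu$ and no Gaussian part. In this section $p_t$ is the density of $X_t$, taken continuous whenever possible. We write $\hat p_t$ for its approximation \eqref{SP}, whose saddle point is $\xi(x/t)$. The index $t=1$ is omitted.

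Put $\nu_\xi(du)=e^{\xi u}\nu(du)$ and $M_k^+(\xi)=\int_{\R^+}u^k\nu_\xi(du)$, and let
$$
\sigma=M_2^{1/2},\qquad \gamma=\frac{M_3}{M_2^{3/2}},\qquad \rho=\frac{M_4}{M_2^2}.
$$
The function $M_2$ is log-convex and tends to infinity as $\xi\uparrow\xi^*$. Hence $\gamma\sigma=M_3/M_2$ is non-decreasing and eventually positive. For $k\ge2$ we have $M_k=M_k^++O(1)\sim M_k^+$ as $\xi\uparrow\xi^*$. Note also that
\begin{equation}\label{sig}
(1/\sigma)'=-\gamma/2 .
\end{equation}

The Esscher transform $P_\xi(dy)=e^{\xi y-\kappa(\xi)}\Pb(X_1\in dy)$ is infinitely divisible, with L\'evy measure $\nu_\xi$, mean $M_1(\xi)$ and variance $M_2(\xi)$. The modulus of its characteristic function is $e^{-\Delta_\xi}$, where
$$
\Delta_\xi(z)=\int(1-\cos zu)\,e^{\xi u}\nu(du).
$$
Our results are expressed through
$$
L_t(\xi)=\sqrt{\frac{tM_2(\xi)}{2\pi}}\int_\R e^{-t\Delta_\xi(z)}dz,\qquad L=L_1 .
$$
Since $\Delta_\xi(z)\le M_2(\xi)z^2/2$, we always have $L_t\ge1$.

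For $0<N<\xi^*$, splitting the integral at $|u|=(\ln2)/N$ gives
\begin{equation}\label{comp}
\tfrac12\Delta_0-C_N\le\Delta_\xi\le2\Delta_0+C_N,\qquad 0\le\xi\le N.
\end{equation}
By Fourier inversion and Plancherel's theorem, all the $X_t$ have bounded densities if and only if $L_t(0)<\infty$ for all $t>0$. The densities are then continuous.

\subsection{Formulation and discussion}
We study the following property.
\begin{itemize}
\item[($A$)] For every $t>0$, $X_t$ has a bounded density, and $p_t(x)\sim\hat p_t(x)$ as $x\to\infty$.
\end{itemize}

\begin{theorem}\label{main}
1. Let $\kappa(\xi^*-)=\infty$; this includes the case $\xi^*=\infty$. Then ($A$) holds if and only if
\begin{itemize}
\item[($G$)] for every $t>0$, $L_t(\xi)\to1$ as $\xi\uparrow\xi^*$.
\end{itemize}
In that case $M_4\ll M_2^2$ as $\xi\uparrow\xi^*$, and for every $t_0>0$
\begin{equation}\label{unif}
p_t(x)\sim\hat p_t(x),\qquad t+x\to\infty,\quad t\ge t_0,\ x\ge0 .
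\end{equation}

2. Let $\kappa(\xi^*-)<\infty$, and put $T(x)=\nu_{\xi^*}((x,\infty))$. Then ($A$) holds if and only if $L_t(0)<\infty$ for all $t>0$ and, as $x\to\infty$,
\begin{itemize}
\item[($IG_1$)] $\nu_{\xi^*}((x,x+h])\sim hT(x)/(2x)$ for every $h>0$;
\item[($IG_2$)] $T(xT(x))\sim\sqrt{T(x)}$.
\end{itemize}
\end{theorem}

The first part rests on the following statement about a single law. It applies to \eqref{Y} with any kernel for which the L\'evy measure of $Y_t$ satisfies our standing assumptions.

\begin{theorem}\label{err}
1. If $x\ge0$ and $L(\xi(x))<\infty$, then $X_1$ has a continuous density, and
\begin{equation}\label{up}
\left|\frac{p(x)}{\hat p(x)}-1\right|\le3\big(L(\xi(x))-1\big).
\end{equation}

2. Let $\xi^*=\infty$ or, more generally, $\liminf_{\xi\uparrow\xi^*}\gamma(\xi)=0$. Suppose that $X_1$ has a density with $p(x)\sim\hat p(x)$ as $x\to\infty$, and put $\Er(x)=\sup_{y\ge x}|p(y)/\hat p(y)-1|$. Then, with an absolute constant $C$ and for all large $x$,
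\begin{equation}\label{low1}
\rho(\xi(x))\le C\Er(x).
\end{equation}
If in addition $p\in L^2(\R)$, then for all large $x$
\begin{equation}\label{low2}
L_2(\xi(x))-1\le C\Er(x/2).
\end{equation}
\end{theorem}

If $\xi^*=\infty$, then $\liminf\gamma=0$ follows from \eqref{sig}, because $1/\sigma$ stays positive.

\begin{rem}\emph{(On the theorem of \cite{KK11}.)}
Put $\beta=(M_2/M_4)^{1/2}$. Step 5 of the proof of \cite[Theorem 2.1]{KK11} shows that its hypotheses give $\sigma\int_{|z|>\beta}e^{-\Delta_\xi}dz\to0$. Together with $\rho\to0$ and \eqref{centre} below, this yields $L\to1$. So \eqref{up} covers that theorem, also in its time-dependent form. By \eqref{low1}, condition ($H_1$) is necessary for fixed $t$.
\end{rem}

\begin{rem}\emph{(On a single time.)}
Let $\xi^*=\infty$. For one fixed $t$, Theorem \ref{err} gives the sufficient condition $L_t\to1$ and, when $p_t\in L^2$, the necessary condition $L_{2t}\to1$. We do not obtain a criterion for a single $t$. Example \ref{gap} shows that neither of these two conditions is one.
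\end{rem}

\begin{rem}\emph{(On the inverse Gaussian type.)}
Condition ($IG_1$) implies that $T(x)=x^{-1/2}\ell(x)$ with $\ell$ slowly varying. Condition ($IG_2$) then reads $\ell(\sqrt x\,\ell(x))\sim\ell(x)$. It holds if $\ell$ has a finite positive limit, and it fails for $\ell(x)=\ln x$. For the tempered stable measures $u^{-1-\alpha}e^{-u}du$ on $\R^+$, assumption \eqref{steep} holds for $0<\alpha\le1$, and ($A$) holds only for $\alpha=1/2$.
\end{rem}

\subsection{Proof of Theorem \ref{err}}

\emph{Step 1: the upper bound.}
Put $\xi=\xi(x)$. The law $P_\xi$ has an integrable characteristic function, hence a continuous density $p^\xi$. Thus $X_1$ has a continuous density, and $p(x)/\hat p(x)=\sqrt{2\pi}\,\sigma p^\xi(x)$.

Let $\lambda$ be the image of $\nu_\xi$ under $u\mapsto u/\sigma$, so that $\int u^2\lambda(du)=1$. Put
$$
R(y)=\int\Big(\frac{y^2u^2}2-1+\cos yu\Big)\lambda(du)\ge0,\qquad I(y)=\int(\sin yu-yu)\,\lambda(du).
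$$
If $W$ is standard normal, the inversion formula gives
$$
p(x)/\hat p(x)=\E\, e^{R(W)}\cos I(W),\qquad L=\E\, e^{R(W)}.
$$
Since $1-I^2/2-(e^R-1)\le e^R\cos I\le e^R$ and $\E R(W)\le L-1$, it is enough to prove that $\E I^2(W)\le4\E R(W)$.

Put $k(s)=e^{-s}-1+s$, so that $\E R(W)=\int k(u^2/2)\lambda(du)$. By the Cauchy inequality,
$$
I^2(y)\le\int u^{-2}(\sin yu-yu)^2\lambda(du).
$$
With $s=u^2/2$ we have
$$
u^{-2}\E(\sin Wu-Wu)^2=\frac{1-e^{-4s}}{4s}-2e^{-s}+1=\int_0^1k(4sr)\,dr-2k(s).
$$
The function $k(s)/s$ increases and $k(s)/s^2$ decreases, so $k(4sr)\le(4r\vee16r^2)k(s)$. As $\int_0^1(4r\vee16r^2)\,dr=43/8<6$, the last display is at most $4k(s)$. This proves \eqref{up}.

\smallskip
\emph{Step 2: control of the skewness.}
Put
$$
B(\xi,\eta)=\kappa(\xi)-\kappa(\eta)-M_1(\eta)(\xi-\eta)=\int_\xi^\eta(r-\xi)M_2(r)\,dr .
$$
For $y=M_1(\eta)$, the definition of $\hat p$ gives
\begin{equation}\label{subst}
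e^{\xi y-\kappa(\xi)}\hat p(y)=\frac{e^{-B(\xi,\eta)}}{\sqrt{2\pi M_2(\eta)}},\qquad dy=M_2(\eta)\,d\eta .
\end{equation}

\begin{lem}\label{skew}
There is an absolute constant $\eps_0>0$ with the following property. Let $\liminf_{\xi\uparrow\xi^*}\gamma(\xi)=0$, $0<\eps\le\eps_0$ and $x_0>0$. If $p\ge(1-\eps^2/200)\hat p$ on $[x_0,\infty)$, then
$$
\gamma(\xi)<2\eps\quad\text{and}\quad M_4^+(\xi)\le32\eps^2M_2^2(\xi)\qquad\text{for }\xi(x_0)\le\xi<\xi^*.
$$
\end{lem}

\begin{proof}
Suppose that $\gamma(\xi_0)\ge2\eps$ for some $\xi_0\ge\xi(x_0)$. Let $\xi_1$ be the first point after $\xi_0$ at which $\gamma=\eps$. Then $\gamma'(\xi_1)\le0$, that is, $M_2M_4\le\frac32M_3^2$ at $\xi_1$. Put
$$
h=\frac1{\eps\sigma(\xi_1)},\qquad m(v)=\frac{M_2(\xi_1+hv)}{M_2(\xi_1)},\qquad v_0=\frac{\xi_0-\xi_1}h .
$$
Then $m(v)=\int e^{vu}\Pi(du)$ for a probability measure $\Pi$, and
$$
m(0)=m'(0)=1,\qquad m''(0)\le\tfrac32,\qquad \gamma(\xi_1+hv)=\eps\,m'(v)m(v)^{-3/2}.
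$$

We first bound $m$ by absolute constants. By log-convexity, $m'/m\le1$ and $m(v)\ge e^v$ on $[v_0,0]$. Hence $2\le m(v_0)^{-1/2}\le e^{-v_0/2}$, so $v_0<-1$. On $[v_0,0]$ we have $m'>0$, because $\gamma\ge\eps$ on $[\xi_0,\xi_1]$. Therefore $e^{-1}\le m\le1$ on $[-1,0]$, and in particular
\begin{equation}\label{Pi}
\int_{u<0}e^{|u|}\,\Pi(du)\le m(-1)\le1 .
\end{equation}
Positive $u$ contribute positively to $m'''$. So \eqref{Pi} gives $m'''\ge-C$ on $[-1/2,0]$, and on this interval
$$
0\le m''(v)\le\tfrac32+C|v|,\qquad m'(v)\ge1-(\tfrac32+C)|v|.
$$
Since $5-3\cdot\frac32=\frac12$, there is an absolute constant $a\in(0,1/4]$ such that the numbers $m_j=m^{(j)}(-a)$ satisfy
\begin{equation}\label{sign}
5m_1^2-3m_0m_2\ge1/4 .
\end{equation}
On $[-3a/2,-a/2]$ every derivative of $m$ is bounded by a constant depending only on its order. For the part $u<0$ this follows from \eqref{Pi}, and for the part $u>0$ from the boundedness of $u^je^{-au/2}$.

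Now take $\xi=\xi_1-ah$, and integrate \eqref{subst} over the points $y=M_1(\xi+hv)$ with $|v|\le a/2$. All these points exceed $x_0$, and $P_\xi$ is a probability measure. Hence $(1-\eps^2/200)J\le1$, where
$$
J=\frac1{\eps\sqrt{2\pi}}\int_{-a/2}^{a/2}e^{-S(v)/\eps^2}\sqrt{m(v-a)}\,dv,\qquad S(v)=\int_0^vr\,m(r-a)\,dr .
$$
We have $S(v)\ge v^2/(2e)$, and our bounds for $m$ and its derivatives are absolute. So the Laplace method applies to $J$ with absolute constants in the remainder. Put $v=\eps w/\sqrt{m_0}$, $g_1=\eps m_1m_0^{-3/2}$ and $g_2=\eps^2m_2m_0^{-2}$. Then
\begin{align*}
S(v)/\eps^2&=w^2/2+g_1w^3/3+g_2w^4/8+O(\eps^3|w|^5),\\
\sqrt{m(v-a)/m_0}&=1+g_1w/2+(g_2/4-g_1^2/8)w^2+O(\eps^3|w|^3).
\end{align*}
The terms of order $\eps$ are odd in $w$. Using the normal moments $1,3,15$ for the terms of order $\eps^2$, we get
\begin{align*}
J&=1+\Big(\frac{g_2}4-\frac{g_1^2}8\Big)-3\Big(\frac{g_1^2}6+\frac{g_2}8\Big)+\frac{15g_1^2}{18}+O(\eps^3)\\
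&=1+\frac{5m_1^2-3m_0m_2}{24m_0^3}\,\eps^2+O(\eps^3).
\end{align*}
By \eqref{sign}, $J\ge1+\eps^2/100$ if $\eps_0$ is small enough. This contradicts $(1-\eps^2/200)J\le1$, and the first assertion follows.

For the second, fix $\xi\ge\xi(x_0)$ and put $r=1/(2\eps\sigma(\xi))$. By \eqref{sig}, $(1/\sigma)'>-\eps$ on $[\xi,\xi^*)$. Since $1/\sigma\to0$ at $\xi^*$, this gives $\xi+r<\xi^*$ and $\sigma(\xi+r)\le2\sigma(\xi)$. Hence
$$
r^2M_4^+(\xi)/2\le M_2(\xi+r)\le4M_2(\xi).\qedhere
$$
\end{proof}

Letting $\eps^2\downarrow200\Er(x)$ in the lemma, we obtain \eqref{low1} and also
\begin{equation}\label{gam}
\gamma^2(\xi(x))\le800\,\Er(x)\quad\text{for large }x.
\end{equation}

\smallskip
\emph{Step 3: the bound for $L_2$.}
Fix $\xi_0=\xi(x_0)$ such that $\Er(x_0)\le1$ and $0<\gamma\le1/2$ on $[\xi_0,\xi^*)$. Let $x$ be large and $\xi=\xi(x)$, and write $\sigma=\sigma(\xi)$, $\gamma=\gamma(\xi)$. By Plancherel's theorem,
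\begin{equation}\label{Pl}
L_2(\xi)=2\sqrt\pi\,\sigma\int\big(e^{\xi y-\kappa(\xi)}p(y)\big)^2dy .
\end{equation}
For $y\ge x_0$ substitute $y=M_1(\xi+w/\sigma)$, where $w_0\le w<\sigma(\xi^*-\xi)$ and $w_0=\sigma(\xi_0-\xi)$. By \eqref{subst}, this part of \eqref{Pl} equals
$$
\frac1{\sqrt\pi}\int\Big(\frac{p(y)}{\hat p(y)}\Big)^2e^{-2b(w)}dw,\qquad b(w)=\int_0^wr\,n(r)\,dr,\quad n(r)=\frac{M_2(\xi+r/\sigma)}{\sigma^2}.
$$
By \eqref{sig} we have $n(r)\ge(1+|r|/4)^{-2}$, and by log-convexity $n(r)\ge e^{\gamma r}\ge1+\gamma r$. Integrating these two bounds, we find
\begin{equation}\label{b}
e^{-2b(w)}\le C(1+|w|)^{-32},\qquad b(w)\ge w^2/2+\gamma w^3/3 .
\end{equation}

By the first bound, the range $|w|>1/(3\gamma)$ contributes at most $C\gamma^2$.

Consider the range $|w|\le1/(3\gamma)$. As $M_2$ increases on $[\xi_0,\xi]$, here
$$
y\ge x-\sigma/(3\gamma)=x-M_2^2/(3M_3).
$$
The Cauchy inequality for the measure $(e^{\xi u}-1)\nu(du)$ on $\R^+$ gives $(M_2^+(\xi)-M_2^+(0))^2\le xM_3^+(\xi)$. Thus $M_2^2/M_3\le(1+o(1))x$, and so $y\ge x/2$. By the second bound in \eqref{b}, this range contributes at most
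$$
\frac{(1+\Er(x/2))^2}{\sqrt\pi}\int_{|w|\le1/(3\gamma)}e^{-w^2}\cosh\frac{2\gamma w^3}3\,dw\le(1+\Er(x/2))^2(1+C\gamma^2).
$$
Here we used $\cosh s\le1+s^2e^{|s|}$ and $|2\gamma w^3/3|\le2w^2/9$.

Finally, the part $y<x_0$ of \eqref{Pl} is at most
$$
2\sqrt\pi\,\sigma\|p\|_2^2\,e^{2(\xi x_0-\kappa(\xi))}=O(\sigma e^{-2b(w_0)})=O(\sigma^{-31}).
$$
This is $o(\gamma^2)$, because $\gamma\sigma$ is bounded away from zero. Adding the three parts and using \eqref{gam}, we get \eqref{low2}. \qed

\subsection{Proof of Theorem \ref{main}, part 1}

\emph{Step 1: necessity.}
Assume ($A$). We first show that $\liminf\gamma=0$. Otherwise $\gamma\ge4a>0$ near $\xi^*$. Then $\sigma'=\gamma M_2/2\ge2aM_1'$, so $\sigma\ge aM_1$ near $\xi^*$.

Fix $t>0$. Take $\xi_0$ such that $\sigma\ge aM_1$ on $[\xi_0,\xi^*)$ and $p_t\ge\hat p_t/2$ on $[tM_1(\xi_0),\infty)$. For $\eta\le\xi$ we have $B(\xi,\eta)\le\kappa(\xi)-\kappa(\eta)$. Therefore \eqref{subst}, applied to $t\nu$, gives
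$$
1\ge\frac12\int_{\xi_0}^\xi e^{-tB(\xi,\eta)}\sqrt{\frac t{2\pi}}\,\sigma(\eta)\,d\eta\ge\frac a{2\sqrt{2\pi t}}\Big(1-e^{-t(\kappa(\xi)-\kappa(\xi_0))}\Big).
$$
Letting $\xi\uparrow\xi^*$, we get $a\le2\sqrt{2\pi t}$. This is false for small $t$.

So part 2 of Theorem \ref{err} applies to $t\nu$ for every $t>0$. It gives $\rho\to0$ and $L_{2t}\to1$, and ($G$) follows.

\smallskip
\emph{Step 2: sufficiency and uniformity.}
Assume ($G$). By \eqref{comp}, $L_t(\xi)$ is finite and continuous in $\xi\in[0,\xi^*)$ for every $t>0$. In particular, all the densities are bounded. By \eqref{up},
$$
|p_t(x)/\hat p_t(x)-1|\le3\big(L_t(\xi(x/t))-1\big).
$$
The inequality $\Delta_\xi(2z)\le4\Delta_\xi(z)$ gives $L_{4t}\le L_t$. For $1\le s\le4$ and $0\le v\le u\le1$ we have $u^s-v^s\le s(u-v)$. Taking $u=e^{-t\Delta_\xi(z)}$ and $v=e^{-tM_2z^2/2}$, we get $L_{st}-1\le s^{3/2}(L_t-1)$. Together these give
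\begin{equation}\label{mon}
L_t(\xi)-1\le8\big(L_{t_0}(\xi)-1\big),\qquad t\ge t_0>0.
\end{equation}
This proves \eqref{unif} along sequences with $x/t\to\infty$.

It remains to consider sequences with $t\to\infty$ and $x/t$ bounded. For each $\xi$, dominated convergence gives
$$
L_{4^j}(\xi)=\frac1{\sqrt{2\pi}}\int\exp\big(-4^j\Delta_\xi(2^{-j}y/\sigma)\big)\,dy\downarrow1,\qquad j\to\infty.
$$
By Dini's theorem, the convergence is uniform on compact subsets of $[0,\xi^*)$. Now \eqref{mon} with $t_0=4^j$ completes the proof. \qed

\subsection{Proof of Theorem \ref{main}, part 2}

We write $RV_\alpha$ for regular variation of index $\alpha$. We use Potter's bounds and the following forms of Karamata's Tauberian theorem and the monotone density theorem \cite[\S\S1.5, 1.7]{BGT87}.
\begin{itemize}
\item If $U\ge0$ is bounded and non-increasing, then $s\int_0^\infty e^{-sx}U(x)\,dx$ is $RV_{1/2}$ at $0$ if and only if $U\in RV_{-1/2}$ at $\infty$. It is then equivalent to $\sqrt\pi\,U(1/s)$.
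\item If $U\in RV_\alpha$ at $0$ or at $\infty$, and $U'$ is ultimately monotone, then $xU'(x)/U(x)\to\alpha$.
\end{itemize}

\emph{Step 1: reduction.}
Both sides of the equivalence include the boundedness of all densities, so we assume it. The functions $p_t^*(x)=e^{\xi^*x-t\kappa(\xi^*)}p_t(x)$ are the densities of a L\'evy process $X^*$ with L\'evy measure $\nu_{\xi^*}$. We have
$$
\E e^{-sX_t^*}=e^{-t\Phi(s)},\qquad \Phi(s)=\kappa(\xi^*)-\kappa(\xi^*-s),\quad 0\le s\le\xi^*.
$$
The function $\Phi$ is increasing and concave, so $0\le s\Phi'(s)\le\Phi(s)\to0$ as $s\downarrow0$. Define the eventually decreasing function $g$ by
$$
g(\Phi'(s))=(2\pi|\Phi''(s)|)^{-1/2}.
$$
For $x=t\Phi'(s)$ we have $e^{\xi^*x-t\kappa(\xi^*)}\hat p_t(x)=e^{t(s\Phi'(s)-\Phi(s))}t^{-1/2}g(x/t)$. Hence ($A$) is equivalent to
\begin{equation}\label{A*}
p_t^*(x)\sim t^{-1/2}g(x/t),\quad x\to\infty,\qquad\text{for all }t>0.
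\end{equation}

By \eqref{steep}, $\Phi(s)/s\to\infty$ as $s\downarrow0$. The jumps $u\le1$ contribute $O(s)$ to $\Phi(s)$, and the event $\{X_t^*<0\}$ contributes $O(s)$ to $\E(1-e^{-sX_t^*})$. Therefore, as $s\downarrow0$,
\begin{equation}\label{Lap}
\int_1^\infty e^{-sx}T(x)\,dx\sim\frac{\Phi(s)}s,\qquad \int_0^\infty e^{-sx}\,\Pb(X_t^*>x)\,dx\sim\frac{t\Phi(s)}s .
\end{equation}
Put $V(x)=T(x)/(2x)$.

\smallskip
\emph{Step 2: if $T\in RV_{-1/2}$, then ($IG_2$) is equivalent to $g\sim V$.}
Put $y=1/s$. By \eqref{Lap} and the two quoted theorems,
$$
\Phi(s)\sim\sqrt\pi\,T(y),\qquad \Phi'(s)\sim\tfrac{\sqrt\pi}2\,yT(y),\qquad |\Phi''(s)|\sim\tfrac{\sqrt\pi}4\,y^2T(y).
$$
Hence $g\in RV_{-3/2}$, and
$$
g(yT(y))\sim\big(\tfrac{\sqrt\pi}2\big)^{3/2}g(\Phi'(s))\sim\frac1{2y\sqrt{T(y)}} .
$$
So the value of $V/g$ at the point $yT(y)$ is equivalent to $T(yT(y))/\sqrt{T(y)}$. The claim follows, since $V/g$ varies slowly and $yT(y)$ is equivalent to a continuous function tending to infinity.

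\smallskip
\emph{Step 3: local behaviour of the L\'evy measure.}
The next lemma belongs to the theory of local subexponentiality; compare \cite{Wa,MW}. We include a direct proof.

\begin{lem}\label{loc}
Let $T\in RV_{-1/2}$. Then ($IG_1$) holds if and only if $p_t^*(x)\sim tV(x)$ as $x\to\infty$ for every $t>0$.
\end{lem}

\begin{proof}
Let $\lambda$ be the restriction of $\nu_{\xi^*}$ to $(1,\infty)$. Remove from $X_t^*$ the jumps larger than $1$. As in \eqref{comp}, the remaining variable and its Esscher transforms with parameters $\pm\xi^*$ have integrable characteristic functions. So it has a continuous density $q_t$ with $q_t(y)\le C_te^{-\xi^*|y|}$, and
\begin{equation}\label{series}
p_t^*=e^{-tT(1)}\sum_{n\ge0}\frac{t^n}{n!}\,q_t*\lambda^{*n}.
\end{equation}

Either of the two properties in the lemma implies
\begin{equation}\label{dom}
\lambda([x,x+1])\le CV(x),\qquad x\ge1 .
\end{equation}
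For the second property, keep only the term $n=1$ in \eqref{series} and note that $q_1$ is bounded below on some interval.

Put $\tau_x(\cdot)=\lambda(x+\cdot)/V(x)$. By \eqref{dom}, every sequence tending to infinity has a subsequence $x_k$ along which $\tau_{x_k}$ converges vaguely. The limit $\tau$ satisfies $\sup_y\tau([y,y+1])<\infty$. We claim that
\begin{equation}\label{lim}
\frac{p_t^*(x_k+y)}{V(x_k)}\to t\int p_t^*(y-u)\,\tau(du),\qquad y\in\R .
\end{equation}

Let $\omega(u_1,\dots,u_n)$ be $0$ unless $u_1$ is a maximal coordinate, and in that case let it be the reciprocal of the number of maximal coordinates. By symmetry, with $v=u_2+\dots+u_n$,
$$
q_t*\lambda^{*n}(x)=n\int\Big[\int\omega\, q_t(x-u_1-v)\,\lambda(du_1)\Big]\lambda(du_2)\cdots\lambda(du_n).
$$
In the inner integral, the part $u_1+v<x/2$ is $O(e^{-\xi^*x/2})$. In the remaining part, $\omega\ne0$ forces $u_1\ge x/(2n)$. By \eqref{dom} and Potter's bounds, the inner integral is thus at most $C_tn^2V(x)$ for $x\ge1$, uniformly in $u_2,\dots,u_n$.

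Now fix $u_2,\dots,u_n$ and take $x=x_k+y$. The part $u_1<x_k/2$ is exponentially small. On the rest $\omega=1$ for large $k$, and \eqref{dom} applies. So the inner integral divided by $V(x_k)$ tends to $\int q_t(y-v-u)\tau(du)$. Dominated convergence in \eqref{series} gives \eqref{lim}.

Condition ($IG_1$) says exactly that every limit $\tau$ is Lebesgue measure. If this is so, \eqref{lim} gives $p_t^*\sim tV$. Conversely, suppose that $p_t^*\sim tV$ for all $t$. Then $\int p_t^*(y-u)\tau(du)=1$ for all $t$ and $y$. For $\varphi\in C_c(\R)$ this gives $\int\varphi\,dy=\E K(X_t^*)$, where $K(v)=\int\varphi(u+v)\tau(du)$ is bounded and continuous. Letting $t\downarrow0$, we get $\int\varphi\,dy=\int\varphi\,d\tau$.
\end{proof}

\emph{Step 4: conclusion.}
Assume \eqref{A*}. Integrating it, we get
$$
\Pb(X_t^*>x)\sim t^{1/2}\,\Pb(X_1^*>x/t).
$$
The integrals in \eqref{Lap} tend to infinity, so this equivalence passes to them. It gives $\Phi(ts)\sim t^{1/2}\Phi(s)$ for every $t>0$. Thus $\Phi\in RV_{1/2}$, so $T\in RV_{-1/2}$ and
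$$
\int_x^\infty g(y)\,dy\sim\Pb(X_1^*>x)\sim T(x).
$$
As $g$ is eventually monotone, $g\sim V$. By Step 2, ($IG_2$) holds. Moreover, $p_t^*(x)\sim t^{-1/2}V(x/t)\sim tV(x)$, so ($IG_1$) holds by Lemma \ref{loc}.

Conversely, ($IG_1$) gives $T(n+1)/T(n)=1-(1+o(1))/(2n)$. As $T$ is monotone, $T\in RV_{-1/2}$. Then Lemma \ref{loc}, ($IG_2$) and Step 2 give \eqref{A*}. \qed

\section{Explicit conditions: fixed time}\label{s3}

\subsection{A bound without oscillating integrals}
We estimate $L$ through the functional that appears in Kallenberg's smoothness condition \cite{Ka81}, taken for the tilted measure. For $\xi>0$ and $z>0$ put
$$
Q_\xi(z)=z^2\int_{|u|\le1/z}u^2\,\nu_\xi(du),\qquad F(R)=\frac{\sigma}{\sqrt{2\pi}}\int_{|z|\le R}e^{-\Delta_\xi(z)}dz .
$$
Thus $F(\infty)=L(\xi)$. Recall that $\beta=(M_2/M_4)^{1/2}$. We need a classical observation of Wiener, see \cite{Sh75}.

\begin{lem}\label{W}
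If $\phi\ge0$ is a characteristic function and $J$ is an interval of length $r$, then $\int_J\phi\le2\int_{-r}^r\phi$.
\end{lem}

\begin{proof}
The function $K(z)=(1-|z|/r)_+$ has a non-negative Fourier transform. Hence $\int K(z-a)\phi(z)\,dz\le\int K\phi$ for every $a$. Take for $a$ the centre of $J$.
\end{proof}

\begin{prop}\label{multi}
There is an absolute constant $C$ such that, for $0<\xi<\xi^*$ and $\beta\le N\le\infty$,
$$
F(N)\le\Big(1+\frac\rho2\Big)\exp\Big(C\int_\beta^Ne^{-Q_\xi(z)/4}\,\frac{dz}z\Big).
$$
\end{prop}

\begin{proof}
Let $|z|\le2\beta$ and $y=\sigma z$. Then $\rho y^4/24\le y^2/6$, and so
$$
e^{-\Delta_\xi(z)}\le e^{-y^2/2+\rho y^4/24}\le e^{-y^2/2}+\tfrac1{24}\rho y^4e^{-y^2/3}.
$$
Integration gives
\begin{equation}\label{centre}
F(2\beta)\le1+\rho/2 .
\end{equation}

Now fix $R>0$, and put $Q=Q_\xi(R)$ and $r=R/\sqrt{1+Q}$. Write $\Delta_\xi=\Delta'+\Delta''$, where $\Delta'$ is the contribution of $|u|\le1/R$. Since $1-\cos v\ge v^2/3$ for $|v|\le2$, we have $\Delta'(z)\ge Q/3$ for $R\le|z|\le2R$. Also $\Delta'(z)\le1/2$ for $|z|\le r$. Cover the set $\{R\le|z|\le2R\}$ by intervals of length $r$, and apply Lemma \ref{W} to $e^{-\Delta''}$. This gives
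$$
F(2R)-F(R)\le4\big\lceil\sqrt{1+Q}\,\big\rceil e^{1/2-Q/3}F(R)\le Ce^{-Q/4}F(R).
$$
Iterating from any $R\in[\beta,2\beta]$, we get
$$
\ln F(N)\le\ln F(2\beta)+C\sum_{j\ge0:\ 2^jR<N}e^{-Q_\xi(2^jR)/4}.
$$
It remains to average this over $R\in[\beta,2\beta]$ with respect to $dR/R$.
\end{proof}

\subsection{Tail and smoothness conditions}
From now on in this section $\xi^*=\infty$. The ratio $M_4^+/M_2^+$ is non-decreasing, since its derivative is the covariance of $u$ and $u^2$ under a probability measure on $\R^+$. Consider the following conditions.
\begin{itemize}
\item[($T$)] $M_4\ll M_2^2$, and $\displaystyle\int_0^\infty e^{-c(M_2^+)^2/M_4^+}\,d\ln\frac{M_4^+}{M_2^+}<\infty$ for every $c>0$.
\item[($S_1$)] $e^{-q\Theta(\cdot,\R^+)}\in L^1(\R)$ for some $q\in(0,1)$.
\item[($S_2$)] $e^{-q\Theta(\cdot,\R)}\in L^1(\R)$ for some $q\in(0,1)$, and ($H_4$) holds.
\end{itemize}

\begin{theorem}\label{expl}
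Assume ($T$), and either ($S_1$) or ($S_2$). Then $L(\xi)\to1$ as $\xi\to\infty$. In particular, $X_1$ has a bounded continuous density, and $p(x)\sim\hat p(x)$ as $x\to\infty$.

Condition ($T$) follows from ($H_2$). It also follows from
\begin{equation}\label{P}
\int_{u>1}e^{bu\ln u}\,\nu(du)<\infty\quad\text{for some }b>0 .
\end{equation}
\end{theorem}

Since ($H_3$) implies ($S_1$), condition ($H_4$) is superfluous in the fixed time theorem of \cite{KK11}. If ($H_4$) is kept, then by ($S_2$) the smoothness may come from negative jumps.

\begin{proof}
\emph{Step 1: low frequencies.}
Fix $N$ with $\nu((0,1/N])>0$. Then $Q_\xi(z)\to\infty$ as $\xi\to\infty$, for each $z\in(0,N]$. Put $\alpha=\frac12(M_2^+/M_4^+)^{1/2}$. This function is continuous and non-increasing, and $\alpha(\xi)\le\beta(\xi)$ for large $\xi$. If $z=\alpha(\eta)$ with $\eta\le\xi$, then Chebyshev's inequality gives
$$
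Q_\xi(z)\ge z^2\big(M_2^+(\eta)-z^2M_4^+(\eta)\big)=\frac3{16}\,\frac{M_2^+(\eta)^2}{M_4^+(\eta)} .
$$
So by ($T$), for each $c>0$ the functions $e^{-cQ_\xi(z)}1_{\{\beta(\xi)\le z\le N\}}$, with $\xi$ large, have a common majorant integrable with respect to $dz/z$. Their integrals therefore tend to zero.

Apply Proposition \ref{multi} to $\nu$ and to $c\nu$, using \eqref{centre} instead when $N<\beta$. Together with Lemma \ref{W}, this gives
\begin{equation}\label{lowf}
\limsup_{\xi\to\infty}F(N)\le1,\qquad \sup_{k\in\mathbb Z}\int_k^{k+1}e^{-c\Delta_\xi(z)}dz=O(1/\sigma)\quad\text{for every }c>0 .
\end{equation}

\emph{Step 2: high frequencies.}
Let $G=e^{-q\Theta}$ be the integrable function in ($S_1$) or ($S_2$). We have
$$
\Theta(z+y)+\Theta(z-y)\le2\Theta(z)+y^2M_2(0).
$$
Hence $G(z)\le C(G(z+y)+G(z-y))$ for $|y|\le1$. It follows that $G(z)\le C\int_{z-1}^{z+1}G$, and so $\sum_k\sup_{[k,k+1]}G<\infty$.

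Assume ($S_1$). Then $\nu(\R^+)=\infty$, so every $N$ is allowed in Step 1. Also $e^{-\Delta_\xi}\le Ge^{-(1-q)\Delta_\xi}$. By \eqref{lowf},
$$
\limsup_{\xi\to\infty}L(\xi)\le1+C\sum_{|k|\ge N-1}\sup_{[k,k+1]}G,
$$
with $C$ independent of $N$. Now let $N\to\infty$.

Assume ($S_2$). Fix an allowed $N$, and take $a>0$ and $q'$ with $qe^a<q'<1$. Discarding the jumps $u<-a/\xi$, whose total mass is $O(\xi^2)$, we get $\Delta_\xi\ge e^{-a}\Theta(\cdot,\R)-C\xi^2$. By ($H_4$), $\Delta_\xi(z)\ge ce^{r\xi}$ for $|z|>N$. Use these two bounds with the weights $qe^a$ and $q'-qe^a$. Then, uniformly in $|z|>N$,
$$
e^{-\Delta_\xi(z)}\le o(1)\,G(z)\,e^{-(1-q')\Delta_\xi(z)},
$$
and \eqref{lowf} again gives $L\to1$.

In both cases the characteristic function of $X_1$ is integrable, so the density is bounded. The asymptotic relation follows from \eqref{up}.

\emph{Step 3: verification of ($T$).}
It is enough to show that $M_4^+=O((M_2^+)^{3/2})$, for then $\rho\to0$ and $(M_2^+)^2/M_4^+\ge cM_4^+/M_2^+$. Under ($H_2$) this bound holds because $M_2^+$ grows at least exponentially.

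Assume \eqref{P}. If the support of $\nu$ is bounded above, then $M_4^+=O(M_2^+)$. Otherwise $M_2^+$ grows faster than any exponential. Splitting the integral at $u=e^{2\xi/b}$ gives $M_4^+\le e^{4\xi/b}M_2^++C$, and the bound follows again.
\end{proof}

\begin{cor}\label{cor}
Let $\nu$ satisfy \eqref{P}. Suppose that $\nu$ is symmetric, or is concentrated on $\R^+$, or satisfies ($H_4$). Then ($A$) and \eqref{unif} hold as soon as every $X_t$ has a bounded density.
\end{cor}

\begin{proof}
We have $e^{-t\Theta(\cdot,\R)}\in L^1$ for all $t>0$. So every $t\nu$ satisfies ($S_1$) or ($S_2$), and Theorem \ref{expl} gives ($G$).
\end{proof}

\begin{rem}\label{kern}
Let the kernel in \eqref{Y} satisfy $0\le f\le K$. If $\mu$ satisfies \eqref{P}, then so does $\nu$, because for $b'<b/K$
$$
\int_{v>1}e^{b'v\ln v}\nu(dv)\le\int f^2\,ds\int_{u>1/K}u^2e^{b'Ku\ln(Ku)}\mu(du)<\infty .
$$
Corollary 3.1 of \cite{KK11} treats the L\'evy process, the two versions of the Ornstein--Uhlenbeck process, and the fractional L\'evy motion. Its non-degeneracy assumptions give $\Theta(z,\R^+)\gg\ln|z|$ by \cite[Lemma 3.3]{KK11}. So in all four cases its two tail conditions can be replaced by \eqref{P} for $\mu$, and its Cram\'er condition can be deleted.
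\end{rem}

\subsection{Examples}
Put $\lambda_0(du)=u^{-2}1_{(0,1)}(u)\,du$. If $\nu\ge\lambda_0$, then every $t\nu$ satisfies ($H_3$) and ($H_4$), and all the densities are bounded.

\begin{exa}\emph{Condition \eqref{P} is optimal.}
Let $0\le h(u)\ll u\ln u$. Put $u_0=1$ and $\xi_0=0$. Choose $u_n$ inductively, so large that
$$
\xi_n:=(\ln u_n)/u_{n-1}\ge\xi_{n-1}+1\quad\text{and}\quad \xi_nu_n\ge h(u_n)+n .
$$
Let $\nu=\lambda_0+\sum_{n\ge1}e^{-\xi_nu_n}\delta_{u_n}$. Then $\xi^*=\infty$ and $\int_{u>1}e^{h(u)}\nu(du)<\infty$. On the other hand, $M_4(\xi_n)\ge u_n^4$, while
$$
M_2(\xi_n)\le M_2(0)e^{\xi_nu_{n-1}}+u_n^2+\sum_{m>n}u_m^2e^{-u_m}=u_n^2+O(u_n).
$$
So ($H_1$) fails. By \eqref{low1}, the saddle point formula fails for every $t>0$.
\end{exa}

\begin{exa}\emph{Conditions ($H_1$), ($H_3$), ($H_4$) are not sufficient.}
For integers $J_n$ to be chosen, let
$$
\nu=\lambda_0+\sum_{n\ge1}\lambda_n,\qquad \lambda_n=n\sum_{j=0}^{J_n}e^{-n2^j}\delta_{2^j}.
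$$
Let $\xi\ge1$, and let $S_k^n$ be the contribution of $\lambda_n$ to $M_k(\xi)$, $k=2,4$. The following estimates hold with absolute constants.
\begin{itemize}
\item The sum of $S_k^n$ over $n\ge\xi+1$ is $O(\xi)$. In particular, $\xi^*=\infty$.
\item For $\xi\le n<\xi+1$ we have $S_k^n\asymp nU^k$, where $U=2^{J_n}\wedge(n-\xi)^{-1}$.
\item For $1\le n<\xi$ we have $S_k^n\asymp n2^{kJ_n}e^{(\xi-n)2^{J_n}}$, and $ne^{\xi-n}\ge\xi$.
\end{itemize}
In the last two cases $S_4^n\le C(S_2^n)^2/\xi$. Also $S_4^0\le M_2$, and $M_2$ grows at least exponentially. Therefore $\rho(\xi)=O(1/\xi)$, and ($H_1$) holds for any choice of the $J_n$.

Now take $\xi=n$. The contribution of $\nu-\lambda_n$ to $M_2(n)$ is bounded by a number $W_n$ depending only on $n$ and $J_1,\dots,J_{n-1}$. Choose $J_n$ so that at least $e^{n^2}$ indices $j\in[0,J_n]$ satisfy $4^j\ge W_n$. For such $j$ put $z_j=2\pi2^{-j}$. The atoms at $2^i$ with $i\ge j$ do not contribute to $\Delta_n(z_j)$, so
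$$
\Delta_n(z_j)\le\tfrac12z_j^2\big(W_n+n4^j/3\big)\le Cn .
$$
Since $\Delta_n(z+y)\le2\Delta_n(z)+\sigma^2y^2$, we have $\Delta_n\le2Cn+1$ on the intervals $|z-z_j|\le1/\sigma$. These intervals are disjoint, because $\sigma\ge2^{J_n}$. Hence
$$
L_t(n)\ge\sqrt{2t/\pi}\;e^{n^2-t(2Cn+1)}\to\infty\quad\text{for every }t>0 .
$$
By \eqref{low2}, the saddle point formula fails for every $t>0$.
\end{exa}

\begin{exa}\label{gap}\emph{The gap at a single time.}
Let $\nu(du)=\theta u^{-1}1_{(0,1)}(u)\,du$, so that $\Theta(z,\R^+)=\theta\ln|z|+O(1)$ for large $|z|$. Up to a shift, $X_1$ has the generalized Dickman law, whose density is proportional to $x^{\theta-1}$ on $(0,1)$.

For $\theta=1$ the density is bounded, and \eqref{SP} is the classical de Bruijn--Alladi formula for Dickman's function \cite[Chapter III.5]{Te}. But the density is discontinuous, so $L\equiv\infty$. Thus $L\to1$ is not necessary.

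For $1/2<\theta<1$ consider the measure $\nu+\delta_1$. Theorem \ref{expl}, applied to twice this measure, gives $L_2\to1$. But the density is unbounded near every point of an infinite increasing arithmetic progression, so \eqref{SP} fails. Thus $L_2\to1$ is not sufficient.
\end{exa}

\section{Explicit conditions: varying time}\label{s4}

We return to the integrals \eqref{Y}, and $p_t$ now denotes the density of $Y_t$. The constants in \eqref{up} and in Proposition \ref{multi} are absolute. So these two results combine into a bound that needs no structure of the kernel and no restriction on time.

\begin{cor}
Let the L\'evy measure of $Y_t$ satisfy the standing assumptions of Section \ref{s2}, and let $x>0$. For this measure and its saddle point $\xi$, put
$$
\delta(t,x)=\rho+\int_\beta^\infty e^{-Q_\xi(z)/4}\,\frac{dz}z .
$$
If $\delta(t,x)\le1$, then $Y_t$ has a continuous density, and
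$$
|p_t(x)/\hat p_t(x)-1|\le C\delta(t,x)
$$
with an absolute constant $C$.
\end{cor}

For self-similar kernels, the sufficient conditions of \cite[Theorem 4.1]{KK11} can be replaced by a criterion. Let
$$
f(t,s)=\chi(t)f(s/\theta(t)),
$$
where $f\in L^2(\R)$ is bounded, $\chi>0$ is continuous, and $\theta$ is an increasing homeomorphism of $(0,\infty)$. Let $\nu$ be the L\'evy measure of $\int f(s)\,dZ_s$.

\begin{theorem}\label{self}
Assume \eqref{exp} and $\nu(\R^+)>0$. The following statements are equivalent.
\begin{itemize}
\item[(a)] Every $Y_t$ has a bounded density, and \eqref{SP} holds as $x\to\infty$ for every $t>0$.
\item[(b)] Every $Y_t$ has a bounded density, and for every $t_0>0$ relation \eqref{SP} holds as $t+x\to\infty$ with $t\ge t_0$ and $x\ge0$.
\item[(c)] The measure $\nu$ satisfies ($G$).
\end{itemize}
They hold, in particular, if $\nu$ satisfies \eqref{P} and $\Theta(z,\R^+)\gg\ln|z|$.
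\end{theorem}

\begin{proof}
The variable $Y_t$ has the law of $\chi(t)X_{\theta(t)}$, and $\xi^*=\infty$. The ratio of a density to its saddle point approximation is invariant under a change of scale. If $t+x\to\infty$ with $t\ge t_0$, then $\theta(t)+x/\chi(t)\to\infty$ with $\theta(t)\ge\theta(t_0)$. So the equivalence follows from Theorem \ref{main}. The last assertion is Theorem \ref{expl} applied to every $t\nu$.
\end{proof}

For the fractional L\'evy motion with Hurst index in $(1/2,1)$, the relation $\Theta(z,\R^+)\gg\ln|z|$ follows from $\mu(\R^+)>0$ alone \cite[Lemma 3.3]{KK11}. By Remark \ref{kern}, statement (b) therefore holds for this process whenever $\mu$ also satisfies \eqref{exp} and \eqref{P}.

\begin{thebibliography}{99}

\bibitem{AS23} J.M.P. Albin, M. Sund\'en. On the asymptotic behaviour of superexponential L\'evy processes. \emph{ESAIM Probab. Stat.} 27 (2023), 810--840.

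\bibitem{AST} G. Ascione, M. Savov, B. Toaldo. Regularity and asymptotics of densities of inverse subordinators. arXiv:2303.13890.

\bibitem{BD97} L. B\'aez-Duarte. Hardy--Ramanujan's asymptotic formula for partitions and the central limit theorem. \emph{Adv. Math.} 125 (1997), 114--120.

\bibitem{BKR93} A.A. Balkema, C. Kl\"uppelberg, S.I. Resnick. Densities with Gaussian tails. \emph{Proc. London Math. Soc.} (3) 66 (1993), 568--588.

\bibitem{BNK92} O.E. Barndorff-Nielsen, C. Kl\"uppelberg. A note on the tail accuracy of the univariate saddlepoint approximation. \emph{Ann. Fac. Sci. Toulouse Math.} (6) 1 (1992), 5--14.

\bibitem{BGT87} N.H. Bingham, C.M. Goldie, J.L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{BJ85} P. Bl\ae sild, J.L. Jensen. Saddlepoint formulas for reproductive exponential models. \emph{Scand. J. Statist.} 12 (1985), 193--202.

\bibitem{Da54} H.E. Daniels. Saddlepoint approximations in statistics. \emph{Ann. Math. Statist.} 25 (1954), 631--650.

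\bibitem{Da80} H.E. Daniels. Exact saddlepoint approximations. \emph{Biometrika} 67 (1980), 59--63.

\bibitem{GLT} T. Grzywny, \L. Le\.zaj, B. Trojan. Transition densities of subordinators of positive order. arXiv:1812.06793.

\bibitem{Ha56} W.K. Hayman. A generalisation of Stirling's formula. \emph{J. Reine Angew. Math.} 196 (1956), 67--95.

\bibitem{Je88} J.L. Jensen. Uniform saddlepoint approximations. \emph{Adv. Appl. Probab.} 20 (1988), 622--634.

\bibitem{Ka81} O. Kallenberg. Splitting at backward times in regenerative sets. \emph{Ann. Probab.} 9 (1981), 781--799.

\bibitem{KK11} V. Knopova, A.M. Kulik. Exact asymptotic for distribution densities of L\'evy functionals. \emph{Electron. J. Probab.} 16 (2011), 1394--1433. arXiv:0911.4683.

\bibitem{KKb} V. Knopova, A.M. Kulik. Asymptotic behaviour of the distribution density of the fractional L\'evy motion. arXiv:1112.0497.

\bibitem{Ma25} V.J. Maci\'a. Some Gaussianity criteria for Khinchin families. arXiv:2501.04375.

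\bibitem{MW} M. Matsui, T. Watanabe. Local subexponentiality and infinitely divisible distributions. arXiv:2302.07487.

\bibitem{Sh75} H.S. Shapiro. Majorant problems for Fourier coefficients. \emph{Quart. J. Math. Oxford} (2) 26 (1975), 9--18.

\bibitem{Te} G. Tenenbaum. \emph{Introduction to Analytic and Probabilistic Number Theory}, 3rd ed. American Mathematical Society, 2015.

\bibitem{Wa} T. Watanabe. Subexponential densities of infinitely divisible distributions on the half line. arXiv:1912.08366.

\end{thebibliography}

\end{document}
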